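# On the small-time null-controllability of a KdV system with large or rough controls

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the nonlinear KdV equation on an interval of critical length, with Dirichlet boundary conditions and a Neumann control $u$ at the right end. Coron, Koenig and Nguyen discovered an obstruction to its small-time local controllability, which is now known at every critical length when $u$ is small in $L^2$. We prove that the obstruction does not require a small control. There is an open ball of $L^2$, with the origin on its boundary, no point of which can be steered to $0$ unless $\int_0^T\exp(\frac13\int_t^Tu)\,dt$ reaches a fixed positive constant. The obstruction therefore holds on every bounded set of the scaling-critical space $H^{-1/2}$, on every bounded set of $W^{-1,\infty}$, and under any upper bound on the control. The proof replaces the power series expansion by exact identities in Lagrangian coordinates.

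## 1. Introduction

Given $L>0$ and $T>0$, we study the control system

$$
\begin{cases}
y_t+y_x+y_{xxx}+yy_x=0&\text{in }(0,T)\times(0,L),\\
y(t,0)=y(t,L)=0,\quad y_x(t,L)=u(t)&\text{in }(0,T),\\
y(0,\cdot)=y_0&\text{in }(0,L).
\end{cases}\tag{1.1}
$$

The data $y_0\in L^2(0,L)$ and $u\in L^2(0,T)$ are real and of arbitrary size. Solutions belong to
$$\mathcal B=C([0,T];L^2(0,L))\cap L^2(0,T;H^1(0,L)).$$
We say that $u$ *steers $y_0$ to $0$* if $y(T,\cdot)=0$.

### 1.1. Bibliography

Rosier [14] proved that (1.1) is small-time locally controllable when $L$ is outside the set of critical lengths
$$\mathcal N=\Big\{2\pi\sqrt{(k^2+kl+l^2)/3}\;;\ k,l\in\mathbb N_*\Big\}.$$
For $L\in\mathcal N$, the linearized system misses a finite-dimensional space $\mathcal M$. Using the power series method of Coron and Crépeau [6], Cerpa [4] and Cerpa and Crépeau [5] obtained local controllability in large time for $L\in\mathcal N\setminus2\pi\mathbb N_*$.

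Coron, Koenig and Nguyen [7] showed that a positive time can be necessary. They assumed that $2k+l\notin3\mathbb N_*$ and that the control is small in $H^{2/3}$. Niu and Xiang [12] treated $2k+l\in3\mathbb N_*$, $k\ne l$, for controls small in $H^{4/3}$. Zhuo and Liu [17] recently obtained the obstruction for controls small in $L^2$ whenever $\dim\mathcal M\ge2$. They also proved that local null-controllability fails in every time for $L\in2\pi\mathbb N_*$, contrary to the positive statement of [6].

For quadratic obstructions in general, the norm in which the control is assumed small is an essential part of the problem [1, 11]. Open problem 1.3 of [7] asks for the smallest $s$ such that the obstruction holds with controls in $H^s$. For $L\notin2\pi\mathbb N_*$, both negative exponents and large controls are left open in [17, Remark 1.5].

### 1.2. Statement of the results

We attach to a control the number
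$$K(u)=\int_0^T\exp\Big(\frac13\int_t^Tu(t')\,dt'\Big)\,dt,$$
which we call its *clock*. It equals $T$ when $u=0$. Our main result shows that a small clock is enough for the obstruction.

**Theorem 1.1.** *Let $L\in\mathcal N$. There exist $c_*>0$ and $\psi\in\mathcal M\setminus\{0\}$ with the following property. For all $T>0$, $y_0\in L^2(0,L)$ and $u\in L^2(0,T)$ such that $u$ steers $y_0$ to $0$ and $K(u)<c_*$, we have*
$$\int_0^Ly_0\psi\,dx\le\|y_0\|_{L^2(0,L)}^2.\tag{1.2}$$

No norm of $u$ or $y_0$ is assumed small or bounded. The states violating (1.2) form the open ball $\mathcal O$ of center $\psi/2$ and radius $\|\psi\|_{L^2}/2$. It contains $\varepsilon g$ for all small $\varepsilon>0$ whenever $g\in C_c^\infty(0,L)$ and $\int g\psi>0$. The obstruction thus does not depend on the regularity required of the initial data.

As in [7], norms of negative order are those of the extension of $u$ by $0$ to $\mathbb R$.

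**Corollary 1.2.** *Let $L\in\mathcal N$ and $T\le1$. If $u$ steers some $y_0\in\mathcal O$ to $0$ in time $T$, then*
$$\max_{0\le t\le T}\int_t^Tu\ge3\ln\frac{c_*}T\qquad\text{and}\qquad\|u\|_{H^{-1/2}(\mathbb R)}^2\ge\frac1C\ln\frac1T-C,\tag{1.3}$$
*where $C$ depends only on $L$. Hence, for every $R>0$, there is $T_R>0$ such that (1.1) is not locally null-controllable in time $T\le T_R$ under any one of the constraints*
$$\|u\|_{H^s}\le R\ \ (s\ge-\tfrac12),\qquad\|u\|_{L^1}\le R,\qquad\max_t\Big|\int_0^tu\Big|\le R,\qquad u\le R.$$

The scaling $u\mapsto\lambda^3u(\lambda^3\cdot)$ of the equation $y_t+y_{xxx}+yy_x=0$ preserves the $\dot H^{-1/2}$ norm. Corollary 1.2 therefore answers the question of [7] throughout the subcritical range and at the critical exponent, for balls of any radius.

Part of the argument applies at every length. It gives a positive minimal time for every nonzero state under each of the above constraints.

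**Theorem 1.3.** *Let $L>0$ and $y_0\in L^2(0,L)\setminus\{0\}$. There is $c>0$ such that $K(u)\ge c$ for every $T>0$ and every $u$ steering $y_0$ to $0$ in time $T$.*

**Open problem 1.4.** We do not decide whether the obstruction survives for $s<-1/2$ when $L\notin2\pi\mathbb N_*$. In that range the $H^s$ norm no longer bounds the clock. Indeed, let $g\in C_c^\infty(0,1)$ equal $1$ on an interval, and set $u_\lambda(t)=-6\lambda\ln\lambda\,g'(\lambda t)$. As $\lambda\to\infty$, we have $u_\lambda\to0$ in $H^s$ while $K(u_\lambda)\to\infty$.

### 1.3. Ideas of the analysis

Under our assumption $y$ may be arbitrarily large, so it cannot be expanded in powers of the control. We work instead with the flow of the vector field $y/3$, which preserves $[0,L]$. The inverse $h$ of its Jacobian solves a Harry Dym equation, and $K(u)=\int_0^Th(t,L)\,dt$. In these variables the projection of $y_0$ on $\mathcal M$ is described by an exact identity involving two nonnegative boundary fluxes and a nonnegative density.

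Two further ingredients are needed. First, along both ends of the interval, the time evolution of the Lax pair maps the upper half-plane into itself. This forces the fluxes to be small when the clock and $y_0$ are small. Second, a conservation law shows that the time integral of the density is almost constant in space. Combined with a smoothing estimate, this determines the sign of the projection.

The change of variables is classical. It comes from the interpretation of KdV on the Virasoro group [13] and from the Schwarzian form of KdV [16]. We also use the Lax pair [10], Weyl's disc argument, and the idea of Kato's smoothing estimate [9]. The closest work is [17]. There, a solution of the Lax pair at a different spectral value yields a monotone weighted moment for small $L^2$ controls, and Lemma 2.3 below is analogous to one term of that moment. The case $L\in2\pi\mathbb N_*$ of Theorem 1.1 follows from the spectral invariant of [17], and we include it only for completeness.

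### 1.4. Structure of the paper

Section 2 contains the Lagrangian identities. In Section 3 we study trajectories with a small clock and prove Theorem 1.3. Section 4 gives the estimates used in Section 5 to prove Theorem 1.1 and Corollary 1.2. The appendix reduces everything to smooth solutions.

## 2. The KdV system in Lagrangian coordinates

A *smooth null trajectory* is a solution $y\in C^\infty([0,T]\times[0,L])$ of (1.1) with $y(T,\cdot)=0$. For such a $y$, define $X$, $r$ and $h$ by
$$X_t(t,\xi)=\tfrac13y(t,X(t,\xi)),\qquad X(T,\xi)=\xi,\qquad r=X_\xi,\qquad h=1/r.$$
Each $X(t,\cdot)$ is an increasing diffeomorphism of $[0,L]$. In particular $\int_0^Lr\,d\xi=L$. Since $r_t=\frac13y_x(t,X)\,r$, we have
$$K(u)=\int_0^Th(t,L)\,dt.$$
For functions of $(t,\xi)$, a prime denotes $\partial_\xi$. The symbol $\iint$ denotes integration over $(0,T)\times(0,L)$ with respect to $dt\,d\xi$.

**Lemma 2.1.** *We have*
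$$\tfrac23y(t,X)=2hh''-h'^2+h^2-1,\tag{2.1}$$
$$(r^2)_t=2(h'''+h').\tag{2.2}$$

*Proof.* Set $v=y/3$ and $\mathcal D=\partial_t+v\partial_x$, and define $J$ by $J(t,X)=r$. Then
$$\mathcal DJ=v_xJ,\qquad\mathcal DJ_x=v_{xx}J,\qquad\mathcal DJ_{xx}=v_{xxx}J+v_{xx}J_x-v_xJ_{xx}.$$
It follows that
$$\mathcal D\big(2JJ_{xx}-J_x^2+(1+2v)J^2\big)=2J^2(v_t+v_x+v_{xxx}+3vv_x)=0.$$
At time $T$ we have $J=1$ and $v=0$. Hence
$$2JJ_{xx}-J_x^2+(1+2v)J^2=1.\tag{2.3}$$
Since $J_x=-h'/h$ and $JJ_{xx}=-(h'/h)'$, this is (2.1). Differentiating $X_t=v(t,X)$ in $\xi$ gives $r_t=h(h'''+h')$, which is (2.2). ∎

At $\xi\in\{0,L\}$, the Dirichlet condition and (2.1) give
$$2h''+h=\frac{h'^2+1}h,\qquad F_\xi(t):=2(h''+h-1)=\frac{h'^2+(h-1)^2}h\ge0.\tag{2.4}$$
We set
$$E(t)=\int_0^L(r-1)^2d\xi,\qquad e=r^2+2h-3=(r-1)^2(1+2h),$$
$$\mathcal F=\int_0^T(F_0+F_L)\,dt,\qquad G=\iint e.$$
Since $E=\int_0^L(r^2-1)\,d\xi$, equation (2.2) gives
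$$\frac{dE}{dt}=F_L-F_0,\qquad\text{hence}\qquad E(t)\le\mathcal F.\tag{2.5}$$

The next identity replaces the second-order term of the power series expansion.

**Lemma 2.2.** *Let $p\in\mathbb R$. Let $\Phi$ satisfy $\Phi'''+\Phi'=ip\Phi$, with $\Phi(0)=1$, $\Phi(L)=\theta$, and $\Phi'=\Phi''=0$ at both ends. Set $Z(t)=\int_0^L(r^2-1)\Phi\,d\xi$. Then*
$$Z(0)=\int_0^Te^{-ipt}(F_0-\theta F_L)\,dt+ip\iint e^{-ipt}\,\Phi\,e.\tag{2.6}$$

*Proof.* Integrating (2.2) by parts gives
$$Z_t=\theta F_L-F_0-2ip\int_0^L(h-1)\Phi\,d\xi.$$
Since $2(h-1)=e-(r^2-1)$, we obtain
$$Z_t=ipZ+\theta F_L-F_0-ip\int_0^L\Phi\,e\,d\xi.$$
We conclude using $Z(T)=0$. ∎

Finally, let
$$H(t,\xi)=\int_t^T(h-1)\,dt',\qquad S=H''+H,\qquad D=S^2+H'^2-H^2.$$
By (2.2) and (2.4),
$$2S'=1-r^2,\qquad S(t,\xi)=\frac12\int_t^TF_\xi\,dt'\quad\text{for }\xi\in\{0,L\}.\tag{2.7}$$

**Lemma 2.3.** *We have*
$$D_t=\Big(e-2\big(S(h-1)\big)'-2H'(h-1)\Big)'.$$

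*Proof.* Since $H_t=1-h$,
$$D_t=-2S(h''+h-1)-2H'h'+2H(h-1)=-2Sh''-2\big(H'(h-1)\big)'.$$
By (2.7), we have $-2Sh''=(h+r-2-2Sh')'$ and
$$-2Sh'=-2\big(S(h-1)\big)'+(1-r^2)(h-1).$$
It remains to note that $h+r-2+(1-r^2)(h-1)=e$. ∎

## 3. Trajectories with a small clock

In this section $L>0$ is arbitrary. We consider sequences of smooth null trajectories, whose final times may vary, and we omit the index.

**Proposition 3.1.** *Assume that $K(u)\to0$ and $y_0\to y_*$ in $L^2(0,L)$. Then $y_*=0$, and*
$$T+\|h(0,\cdot)-1\|_{C^1}+\mathcal F+\max_\xi\int_0^Th\,dt\longrightarrow0.\tag{3.1}$$

*Proof.* Fix $\tau>0$. Set $\lambda=i\tau$ and $\kappa=\sqrt{\lambda+1/4}$, with $0<\arg\kappa<\pi/4$.

*Step 1: A solution of the Lax pair.* Let $\zeta$ solve
$$\zeta_{xx}+(\kappa^2+y_0/6)\zeta=0,\qquad\zeta(0)=1,\qquad\zeta_x(0)=-i\kappa.$$
Consider the pair
$$z''+(\tfrac14+\lambda r^2)z=0,\qquad z_t=\lambda(4hz'-2h'z).\tag{3.2}$$
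By (2.1), the function $z(0,\cdot)=h^{1/2}\zeta(X)$ solves the first equation at $t=0$. The compatibility condition of the pair is
$$\lambda(r^2)_t=2\lambda(h'''+h')+4\lambda^2h^{-1}(r^2h^2)',$$
which holds by (2.2). Thus $z$ extends to a solution of (3.2) on $[0,T]\times[0,L]$. It satisfies
$$z'_t=\lambda\big(2h'z'-(2h''+h+4\lambda r)z\big).\tag{3.3}$$

Set $\omega=\Im(z\overline{z'})$. Then $\omega(0,0)=\Re\kappa>0$ and $\omega'=\tau r^2|z|^2$. At $\xi=0$, equations (3.2), (3.3) and (2.4) give
$$\omega_t=\frac\tau h\big(|2hz'-h'z|^2+|z|^2\big)\ge0.$$
Hence $\omega>0$ everywhere. The function $m=-z'/z$ is therefore well defined, and $\Im m>0$.

At time $T$ we have $m'=m^2+\kappa^2$. Thus $q=(m-i\kappa)/(m+i\kappa)$ satisfies $q(L)=e^{2i\kappa L}q(0)$, and $|q(0)|\le1+2|\kappa|/\Re\kappa\le4$. For $\tau\ge\tau_0(L)$, this yields
$$|m(T,L)-i\kappa|\le16|\kappa|e^{-2L\Im\kappa}.\tag{3.4}$$

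At time $0$ we have $m(0,L)=An+B$, where
$$A=r(0,L),\qquad B=-\frac{h'}{2h}(0,L),\qquad n=-\frac{\zeta_x(L)}{\zeta(L)}.$$
Along the sequence, $n$ tends to the analogous quantity $n_*(\tau)$ for $y_*$. This is the Weyl function at $L$ of $-\partial_x^2-1/4-y_*/6$ on $(-\infty,L)$, with $y_*$ extended by $0$. In particular $\Im n_*>0$, and $n_*=i\kappa+o(1)$ as $\tau\to\infty$.

*Step 2: The evolution at $\xi=L$.* Fix $\tau\ge\tau_0$. In this step all functions are evaluated at $\xi=L$. Set
$$\alpha(t)=\int_t^T\frac{h'^2+1}h\,dt',\qquad\beta(t)=\int_t^Tr\,dt'\le\alpha(t).$$
By (3.2), (3.3) and (2.4),
$$m_t=4\lambda(hm^2+h'm)+\lambda\frac{h'^2+1}h+4\lambda^2r.$$
Therefore
$$m(t)=m(T)-i\tau\alpha(t)+4\tau^2\beta(t)-\rho(t),\qquad\rho(t)=4i\tau\int_t^T(hm^2+h'm)\,dt'.\tag{3.5}$$

Suppose that $|\rho|\le1$ on $[t,T]$. Since $\Im m>0$, we get $\tau\alpha\le|m(T)|+1$ on this interval. By (3.4) and (3.5), both $\alpha$ and $m$ are then bounded there by a constant depending only on $\tau$ and $L$. Since $\int_t^T|h'|\le(\alpha(t)K(u))^{1/2}$, we obtain
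$$|\rho(t)|\le C_\tau\big(K(u)+K(u)^{1/2}\big).$$
By continuity, these bounds hold on all of $[0,T]$ once $K(u)$ is small. Hence $\alpha(0)$, $\beta(0)$ and $m(0)$ are bounded, and $\rho(0)\to0$. Since $\Im n_*>0$, the real numbers $A$ and $B$ are bounded as well.

*Step 3: Identification of the limit.* The numbers $A,B,\alpha(0),\beta(0)$ do not depend on $\tau$. Let $(A_*,B_*,\alpha_*,\beta_*)$ be one of their limit points. By (3.4) and (3.5), for every $\tau\ge\tau_0$,
$$|A_*n_*+B_*+i\tau\alpha_*-4\tau^2\beta_*-i\kappa|\le16|\kappa|e^{-2L\Im\kappa}.$$
Letting $\tau\to\infty$, we find successively $\beta_*=0$, $\alpha_*=0$, $A_*=1$ and $B_*=0$.

The remaining inequality is $|n_*-i\kappa|\le16|\kappa|e^{-2L\Im\kappa}$. We now use the local Borg–Marchenko theorem [15, 8], in the form given in [2]. It states that two half-line potentials coincide a.e. within distance $a$ of the endpoint if their Weyl functions differ by $O(e^{-2a'\Re\sqrt{-\lambda}})$, for every $a'<a$, along a nonreal ray. Hence $y_*=0$.

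*Step 4: Proof of (3.1).* By Step 3, $J(0,L)\to1$ and $J_x(0,L)\to0$. Since $y_0\to0$ in $L^1$, continuous dependence for the ordinary differential equation (2.3) gives $J(0,\cdot)\to1$ in $C^1$. Thus $h(0,\cdot)\to1$ in $C^1$. Moreover, $T\le(\beta(0)K(u))^{1/2}\to0$.

The function $P=\int_0^Th\,dt$ satisfies $2(P'''+P')=1-r(0,\cdot)^2$, and
$$P(L)=K(u),\qquad|P'(L)|\le(\alpha(0)K(u))^{1/2},\qquad2P''(L)+P(L)=\alpha(0).$$
Hence $P\to0$ in $C^2$. Finally,
$$\mathcal F=2\sum_{\xi\in\{0,L\}}\big(P''(\xi)+P(\xi)-T\big)\longrightarrow0.\qquad∎$$

*Proof of Theorem 1.3.* Otherwise, Lemma A.1 provides smooth null trajectories whose clocks tend to $0$ and whose initial states tend to $y_0$. Proposition 3.1 then gives $y_0=0$. ∎

## 4. Estimates for the Lagrangian system

Throughout this section we consider a sequence of smooth null trajectories with
$$K(u)\to0\qquad\text{and}\qquad\varepsilon:=\|y_0\|_{L^2}\to0.$$
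Thus (3.1) holds, and $\max_tE\to0$ by (2.5). All estimates hold for large indices. The constants in $\lesssim$ and $O(\cdot)$ do not depend on the index, and $o(G)$ denotes $G$ times a sequence tending to $0$.

Set
$$g=h(0,\cdot)-1,\qquad\delta=\|g\|_{C^1},\qquad\Lambda=\iint|h-1|.$$
Since $|h-1|=|r-1|h$, the Cauchy–Schwarz inequality and (3.1) give
$$\Lambda^2\le G\iint h=o(G).\tag{4.1}$$
By (2.1) at time $0$,
$$g''+g=\tfrac13y_0(X)\,r+\tfrac12(g'^2+g^2)\,r.\tag{4.2}$$

**Lemma 4.1.** *We have*
$$\delta+\mathcal F+\|H(0,\cdot)\|_{C^2}\lesssim\Lambda+\varepsilon,\tag{4.3}$$
$$Q:=\iint(|S|+|H'|)\,|h-1|=o(G).\tag{4.4}$$

*Proof.* The right-hand side of (4.2) is $O(\varepsilon+\delta^2)$ in $L^1$. Hence, for some $a,b\in\mathbb R$,
$$g=a\cos\xi+b\sin\xi+O(\varepsilon+\delta^2)\quad\text{in }C^1.$$
For $\chi\in C_c^\infty(0,L)$, equation (2.2) gives
$$\int_0^L(r(0,\cdot)^2-1)\chi\,d\xi=2\iint(h-1)(\chi'''+\chi')=O(\Lambda).$$
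Also $r(0,\cdot)^2-1=-2g+O(\delta^2)$. Take $\chi=\chi_0\cos\xi$ and $\chi=\chi_0\sin\xi$, for a fixed nonzero $\chi_0\ge0$. The corresponding Gram matrix is invertible, so $|a|+|b|\lesssim\Lambda+\varepsilon+\delta^2$. Since $\delta\to0$, we obtain $\delta\lesssim\Lambda+\varepsilon$.

We next claim that, for every $\sigma>0$,
$$\|H(t,\cdot)\|_{C^2}\le\sigma\sqrt{E(t)}+C_\sigma\big(E(t)+\Lambda\big).\tag{4.5}$$
By (2.7), $H'''+H'=-(r-1)-\frac12(r-1)^2$. Write $H=H_1+H_2$, where $H_2'''+H_2'=-\frac12(r-1)^2$ with zero Cauchy data at $0$. Then $\|H_2\|_{C^2}\lesssim E$. Since $H^3$ embeds compactly in $C^2$,
$$\|H_1\|_{C^2}\le\sigma\|H_1'''+H_1'\|_{L^2}+C_\sigma\|H_1\|_{L^1}.$$
As $\|H(t,\cdot)\|_{L^1}\le\Lambda$, the claim follows.

We have $E(0)\lesssim\delta^2$ and $\mathcal F=2S(0,0)+2S(0,L)$. Thus (4.5) at $t=0$ completes the proof of (4.3).

For (4.4), set $\eta(t)=\int_0^L(r-1)^2h\,d\xi$. Since $(r-1)^2h=r-2+h$, we have $\int_0^Lh\,d\xi=L+\eta$. Hence
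$$\int_0^L|h-1|\,d\xi\le\sqrt{(L+\eta)\eta}\le\sqrt{L\eta}+\eta.$$
Using $E\le1$, we deduce
$$\sqrt E\int_0^L|h-1|\,d\xi\lesssim E+\eta\le\int_0^Le\,d\xi.$$
For large indices, $C_\sigma E\le\sigma\sqrt E$. Therefore (4.5) gives $Q\lesssim\sigma G+C_\sigma\Lambda^2$. Since $\sigma$ is arbitrary, (4.4) follows from (4.1). ∎

The next lemma says that $\int_0^Te\,dt$ is almost independent of $\xi$.

**Lemma 4.2.** *Let $\chi\in C^1([0,L];\mathbb C)$ satisfy $\int_0^L\chi=0$. Then*
$$\iint\chi\,e=o(G)+O(\varepsilon\sqrt G+\varepsilon^2).$$

*Proof.* Let $H_*$ be the maximum of $|H|$ on $[0,T]\times[0,L]$. At $\xi\in\{0,L\}$, using $h-1=-H_t$ and (2.7), we have
$$\Big|\int_t^TS(h-1)\,dt'\Big|=\Big|S(t)H(t)-\frac12\int_t^TF_\xi H\,dt'\Big|\le\mathcal FH_*.$$
Let $f\in C^2([0,L])$ vanish at both ends. Multiply the identity of Lemma 2.3 by $f$, integrate by parts twice, and use $D(T,\cdot)=0$. Uniformly in $t$, we obtain
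$$\int_0^LfD(t,\cdot)\,d\xi=\int_t^T\!\!\int_0^Lf'e\,d\xi\,dt'+O(\mathcal FH_*+Q).\tag{4.6}$$

First take $f=\xi(L-\xi)$. Since $\int_0^LH^2\,d\xi\le\Lambda H_*$ and $Q\lesssim G$,
$$\int_0^LfS^2\,d\xi\lesssim G+(\mathcal F+\Lambda)H_*.$$
By Green's formula, $H(t,\cdot)$ differs from an affine function by at most $L^{-1}\int_0^Lf|H''|\,d\xi$. The maximum of an affine function is controlled by its $L^1$ norm. Hence
$$\|H(t,\cdot)\|_{L^\infty}\lesssim\Big(\int_0^LfS^2\,d\xi\Big)^{1/2}+\Lambda.$$
Combining these bounds with (4.1) and (4.3) gives $H_*\lesssim\sqrt G+\varepsilon$. Consequently,
$$\mathcal FH_*\lesssim(\Lambda+\varepsilon)(\sqrt G+\varepsilon)=o(G)+O(\varepsilon\sqrt G+\varepsilon^2).$$

Now apply (4.6) with $t=0$ and $f(\xi)=\int_0^\xi\chi$. By (4.3) and (4.1), its left-hand side is $o(G)+O(\varepsilon^2)$. The conclusion follows from (4.4). ∎

We have no upper bound on $h$, so $e$ is not pointwise comparable to $(r-1)^2$. The comparison nevertheless holds after integration.

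**Lemma 4.3.** *We have*
$$G\lesssim\int_0^TE\,dt+\varepsilon^2.\tag{4.7}$$

*Proof.* Set $\gamma(x)=x(L-x)$ and $w=(h-2)_+$, and define
$$I(t)=\int_0^L\gamma(X)\,h'^2\,d\xi.$$
The set $\{w(t,\cdot)>0\}=\{r(t,\cdot)<1/2\}$ has measure at most $4E(t)$.

*Step 1: A pointwise bound.* We claim that
$$\gamma(X)\,w^2\lesssim E\,I.\tag{4.8}$$
By symmetry, it suffices to consider a point $\xi$ with $w(\xi)>0$ and $X(\xi)\le L/2$. Starting from $\xi$, move to the right as long as $w>0$. Along the way $X$ increases by at most $2E<L/4$. We therefore reach a point $\xi_1<L$ with $w(\xi_1)=0$ and $\xi_1-\xi\le4E$. On $[\xi,\xi_1]$ we have $\gamma(X)\ge\frac34\gamma(X(\xi))$. The Cauchy–Schwarz inequality on this interval gives (4.8).

*Step 2: A smoothing estimate.* Let $\Gamma$ be a primitive of $\gamma$. By (2.1),
$$\frac d{dt}\int_0^L\Gamma(X)\,d\xi=\int_0^L\gamma(X)\Big(hh''-\frac{h'^2}2+\frac{h^2-1}2\Big)d\xi.$$
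Since $X'h=1$, two integrations by parts give
$$\int_0^L\gamma(X)hh''\,d\xi=-I-\int_0^L\gamma_x(X)h'\,d\xi=-I+L\big(h(t,0)+h(t,L)-2\big).$$
We integrate in time and use (3.1), the boundedness of $\Gamma$, and $h\le2+w$. This yields
$$\int_0^TI\,dt\lesssim1+\iint\gamma(X)w^2\lesssim1+\int_0^TE^2I\,dt,$$
where the last inequality follows from (4.8). Since $\max_tE\to0$, we conclude that $\int_0^TI\,dt\lesssim1$.

*Step 3: Conclusion.* Fix a nonnegative $\chi\in C_c^\infty(L/3,2L/3)$ with $\int_0^L\chi=L$. Since $|X-\xi|\le\sqrt{LE}$, the function $\gamma(X)$ is bounded below on the support of $\chi$. By (4.8),
$$\int_0^L\chi w\,d\xi\lesssim E^{3/2}I^{1/2}.$$
Moreover, $e\le5(r-1)^2+2w$. Step 2 and (2.5) thus give
$$\iint\chi\,e\lesssim\int_0^TE\,dt+\Big(\int_0^TE^3dt\Big)^{1/2}\lesssim\int_0^TE\,dt+\mathcal F^2.$$
By (4.1) and (4.3), $\mathcal F^2=o(G)+O(\varepsilon^2)$. Applying Lemma 4.2 to $\chi-1$, we obtain
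$$G\lesssim\int_0^TE\,dt+o(G)+\varepsilon\sqrt G+\varepsilon^2,$$
and (4.7) follows by Young's inequality. ∎

## 5. The obstruction to null-controllability

*Proof of Theorem 1.1.* Write $L=2\pi\sqrt{(k^2+kl+l^2)/3}$ with $k\ge l\ge1$, and set $\varepsilon=\|y_0\|_{L^2}$. It suffices to find $\psi\in\mathcal M\setminus\{0\}$, $c_*>0$ and $C>0$ such that
$$\int_0^Ly_0\psi\,dx\le C\varepsilon^2\tag{5.1}$$
for all smooth null trajectories with $K(u)<c_*$. Indeed, we then replace $\psi$ by $\psi/C$ and apply Lemma A.1.

*Step 1: The case $k=l$.* Here $L\in2\pi\mathbb N_*$, and we take $\psi=1-\cos x$. We may assume $\varepsilon\le1$.

Define $\zeta$ by $\zeta(X)=r^{1/2}\sin(\xi/2)$ at time $0$. By (2.1), it solves $\zeta_{xx}+(1/4+y_0/6)\zeta=0$, and it vanishes at both ends. After multiplication by a constant we have $\zeta_x(0)=1/2$, so that $\zeta=\sin(x/2)+O(\varepsilon)$ uniformly. Testing the equation against $\sin(x/2)$ gives
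$$\int_0^Ly_0\,\zeta\sin(x/2)\,dx=0.$$
This implies (5.1), without any condition on the clock.

*Step 2: The choice of $\psi$ when $k>l$.* Set
$$p=\frac{(2k+l)(k-l)(k+2l)}{3\sqrt3\,(k^2+kl+l^2)^{3/2}}>0,\qquad\theta=e^{2\pi i(k-l)/3}.$$
The roots of $\nu^3+\nu=ip$ are
$$-\frac{2\pi i}{3L}(2k+l),\qquad\frac{2\pi i}{3L}(k-l),\qquad\frac{2\pi i}{3L}(k+2l).$$
They are distinct, and each satisfies $e^{\nu L}=\theta$. Let $\Phi$ solve $\Phi'''+\Phi'=ip\Phi$ with $\Phi(0)=1$ and $\Phi'(0)=\Phi''(0)=0$. Then $\Phi(\cdot+L)=\theta\Phi$, so Lemma 2.2 applies.

The nonzero function $\varphi=\Phi'$ satisfies $\varphi'''+\varphi'=ip\varphi$, and $\varphi=\varphi'=0$ at both ends. Its real and imaginary parts therefore belong to $\mathcal M$ [14]. Both are nonzero because $p\ne0$. We take
$$\psi=\Im\varphi\quad\text{if }\theta\ne1,\qquad\psi=\Re\varphi\quad\text{if }\theta=1.$$

Assume that no $c_*$ and $C$ satisfy (5.1). There is then a sequence of smooth null trajectories with $y_0\ne0$ such that
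$$K(u)\to0,\qquad\varepsilon^{-2}\int_0^Ly_0\psi\,dx\to+\infty.\tag{5.2}$$
In particular $\varepsilon\to0$, and the results of Section 4 apply.

Since $ip\Phi=\varphi''+\varphi$, we have
$$Z(0)=-2\int_0^Lg\Phi\,d\xi+O(\delta^2)=\frac{2i}p\int_0^L(g''+g)\varphi\,d\xi+O(\delta^2).$$
We insert (4.2) and change variables to $x=X(0,\xi)=\xi+O(\delta)$. By (4.1) and (4.3), this gives
$$Z(0)=\frac{2i}{3p}\int_0^Ly_0\varphi\,dx+o(G)+O(\varepsilon^2).\tag{5.3}$$

*Step 3: The case $\theta\ne1$.* Here $\Re\theta=-1/2$. Since $T\to0$ and $F_0,F_L\ge0$, identity (2.6) yields
$$\Re Z(0)\ge\tfrac14\mathcal F-CG.$$
By (4.7) and (2.5), $G\lesssim T\mathcal F+\varepsilon^2$. Taking the real part of (5.3), we obtain
$$-\frac2{3p}\int_0^Ly_0\psi\,dx\ge\tfrac18\mathcal F-C\varepsilon^2.$$
This contradicts (5.2).

*Step 4: The case $\theta=1$.* By (2.5), identity (2.6) becomes
$$Z(0)=E(0)-ip\int_0^Te^{-ipt}E\,dt+ip\iint e^{-ipt}\,\Phi\,e.$$
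Integrating the equation of $\Phi$ gives $\int_0^L\Phi=(\theta-1)/(ip)=0$. Since $e^{-ipt}=1+O(T)$, Lemma 4.2 shows that the last term is $o(G)+O(\varepsilon\sqrt G+\varepsilon^2)$. Taking the imaginary part of (5.3), we obtain
$$\frac2{3p}\int_0^Ly_0\psi\,dx\le-\frac p2\int_0^TE\,dt+o(G)+C(\varepsilon\sqrt G+\varepsilon^2).$$
By (4.7) and Young's inequality, the right-hand side is at most $C\varepsilon^2$. This again contradicts (5.2). ∎

*Proof of Corollary 1.2.* Theorem 1.1 gives $K(u)\ge c_*$, which implies the first inequality in (1.3).

For the second, set $u_T(t)=Tu(Tt)$, a function supported in $[0,1]$. Since $T\le1$,
$$\|u_T\|_{H^{-1/2}}^2=\int_{\mathbb R}\frac{|\hat u(z)|^2}{(T^{-2}+z^2)^{1/2}}\,dz\le\|u\|_{H^{-1/2}}^2.$$
Let $U=\mathbf 1_{[-1,0]}*u_T$. Then $\|U\|_{H^{1/2}}\le C\|u\|_{H^{-1/2}}$, and $U(t)=\int_{Tt}^Tu$ for $t\in[0,1]$. The Hausdorff–Young and Hölder inequalities give $\|U\|_{L^q}\le C\sqrt q\,\|U\|_{H^{1/2}}$ for $q\ge4$. Expanding the exponential, we obtain
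$$c_*\le K(u)=T\int_0^1e^{U/3}\,dt\le CT\exp\big(C\|u\|_{H^{-1/2}}^2\big).$$
This proves (1.3). Each of the constraints listed in the corollary bounds the left-hand side of one of the inequalities in (1.3), uniformly in $T\le1$. ∎

## Appendix A. Approximation by smooth null trajectories

We use two well-posedness results.

(a) For the linear equation $y_t+y_x+y_{xxx}=f$, with the boundary and initial conditions of (1.1), the map
$$(y_0,u,f)\mapsto\big(y,\,y_x(\cdot,0)\big)$$
is continuous from $L^2(0,L)\times L^2(0,T)\times L^1(0,T;L^2)$ to $\mathcal B\times L^2(0,T)$. Data in $C_c^\infty$ give smooth solutions [14, 3].

(b) For $y_0=0$ and $u\in C_c^\infty(0,T)$, system (1.1) has a smooth solution on the whole interval $[0,T]$ [3].

Interpolation gives
$$\|(yz)_x\|_{L^1(0,T;L^2)}\le CT^{1/4}\|y\|_{\mathcal B}\|z\|_{\mathcal B}$$
for $y,z\in\mathcal B$ vanishing at both ends. Combining this with (a) and subdividing $[0,T]$, we see that solutions of (1.1) lying in a bounded set of $\mathcal B$ depend in a Lipschitz way on $(y_0,u)$. So do their traces $y_x(\cdot,0)$.

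**Lemma A.1.** *Assume that $u$ steers $y_0$ to $0$ in time $T$. There are smooth null trajectories on $[0,T]$ whose initial states tend to $y_0$ in $L^2(0,L)$ and whose controls tend to $u$ in $L^2(0,T)$. In particular, their clocks tend to $K(u)$.*

*Proof.* Set $\tilde y(t,x)=y(T-t,L-x)$. For smooth data, this reflection maps a solution of the linear problem in (a) to another one. It exchanges the control with the trace at $x=0$, up to sign and time reversal. By density the same holds for all data.

We apply this with $f=-yy_x$. It follows that $\tilde y$ solves (1.1) with zero initial state and control $\tilde u=-y_x(T-\cdot,0)$, and that $\tilde y_x(\cdot,0)=-u(T-\cdot)$.

Choose $\tilde u_j\in C_c^\infty(0,T)$ tending to $\tilde u$ in $L^2$, and let $\tilde y_j$ be the solutions given by (b). The standard energy estimates, with multipliers $\tilde y_j$ and $x\tilde y_j$, bound them in $\mathcal B$. Hence $\tilde y_j\to\tilde y$ in $\mathcal B$, and the traces at $x=0$ converge in $L^2(0,T)$. The functions $\tilde y_j(T-t,L-x)$ are the required trajectories. ∎

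## References

[1] K. Beauchard and F. Marbach, *Quadratic obstructions to small-time local controllability for scalar-input systems*, J. Differential Equations 264 (2018), 3704–3774.

[2] C. Bennewitz, *A proof of the local Borg–Marchenko theorem*, Comm. Math. Phys. 218 (2001), 131–132.

[3] J. L. Bona, S.-M. Sun and B.-Y. Zhang, *A nonhomogeneous boundary-value problem for the Korteweg–de Vries equation posed on a finite domain*, Comm. Partial Differential Equations 28 (2003), 1391–1436.

[4] E. Cerpa, *Exact controllability of a nonlinear Korteweg–de Vries equation on a critical spatial domain*, SIAM J. Control Optim. 46 (2007), 877–899.

[5] E. Cerpa and E. Crépeau, *Boundary controllability for the nonlinear Korteweg–de Vries equation on any critical domain*, Ann. Inst. H. Poincaré Anal. Non Linéaire 26 (2009), 457–475.

[6] J.-M. Coron and E. Crépeau, *Exact boundary controllability of a nonlinear KdV equation with critical lengths*, J. Eur. Math. Soc. 6 (2004), 367–398.

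[7] J.-M. Coron, A. Koenig and H.-M. Nguyen, *On the small-time local controllability of a KdV system for critical lengths*, J. Eur. Math. Soc. 26 (2024), 1193–1253.

[8] F. Gesztesy and B. Simon, *On local Borg–Marchenko uniqueness results*, Comm. Math. Phys. 211 (2000), 273–287.

[9] T. Kato, *On the Cauchy problem for the (generalized) Korteweg–de Vries equation*, Adv. Math. Suppl. Stud. 8 (1983), 93–128.

[10] P. D. Lax, *Integrals of nonlinear equations of evolution and solitary waves*, Comm. Pure Appl. Math. 21 (1968), 467–490.

[11] F. Marbach, *An obstruction to small-time local null controllability for a viscous Burgers' equation*, Ann. Sci. Éc. Norm. Supér. 51 (2018), 1129–1177.

[12] J. Niu and S. Xiang, *Small-time local controllability of a KdV system for all critical lengths*, arXiv:2501.13640.

[13] V. Yu. Ovsienko and B. A. Khesin, *Korteweg–de Vries superequation as an Euler equation*, Funct. Anal. Appl. 21 (1987), 329–331.

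[14] L. Rosier, *Exact boundary controllability for the Korteweg–de Vries equation on a bounded domain*, ESAIM Control Optim. Calc. Var. 2 (1997), 33–55.

[15] B. Simon, *A new approach to inverse spectral theory, I. Fundamental formalism*, Ann. of Math. 150 (1999), 1029–1057.

[16] J. Weiss, *The Painlevé property for partial differential equations. II*, J. Math. Phys. 24 (1983), 1405–1413.

[17] Y. Zhuo and Z. Liu, *Obstructions to local null controllability of the KdV equation at all critical lengths*, arXiv:2612.11055.
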